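\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\dl}{\mathfrak d}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}

\title{Voronoi tilings of cut lattices beyond the Euclidean norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

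\begin{document}

\begin{abstract}
Amini and Esteves described the faces of the Euclidean Voronoi cell of the cut lattice of a graph by acyclic orientations, and built mixed Voronoi tilings out of edge lengths and twistings. We extend both results to the $\ell^p$ norms, $1<p<\infty$: the tiles become curved, but the tiling stays the same up to homeomorphism. We then determine how far this goes among symmetric norms. The description of the face poset holds for all weighted graphs, in all translates of the cut space, exactly for the Orlicz norms with a strictly convex function. The tiling is homeomorphic to the Euclidean one for all weighted graphs exactly for the $\ell^p$ norms with $1<p<\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies how the Voronoi tilings associated to a graph depend on the norm used to define them.

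A connected graph $G$ carries two lattices, of integer flows and of integer cuts, whose geometry was investigated by Bacher, de la Harpe and Nagnibeda~\cite{BHN}. In their work on degenerations of line bundles, Amini and Esteves~\cite{AE20} proved two results about the second one. Their Theorem~A, which also appears in~\cite{Ami}, identifies the face poset of its Voronoi cell with the poset of coherent acyclic orientations of cut subgraphs of $G$. Their Theorem~5.9 assembles the Voronoi cells of certain subgraphs of $G$ into a \emph{mixed Voronoi tiling}, determined by integer edge lengths and a twisting.

Both results have since been generalized. Dancso and Lim~\cite{DL} extended Theorem~A to regular matroids. In that generality it is closely related to the theory of space tiling zonotopes and lattice dicings~\cite{McM, ER}, and we refer to~\cite{MPSV} for an account that includes edge weights. Amini and Esteves~\cite{AE24} extended the mixed tilings to real edge lengths and proved that they are regular. All these results are Euclidean, and concern tilings by polytopes.

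For other norms, Voronoi cells of lattices are not convex in general, and can be far more complicated. Bl\"omer and Kohn~\cite{BK} proved that the boundary of the cell is a topological sphere if the norm is strictly convex. But they also showed that for the $\ell^3$ norm the number of facets is unbounded, already in dimension three. Polyhedral distance functions are considered in~\cite{DD}, and for Laplacian lattices in~\cite{Man}. We show that for cut lattices the whole Euclidean picture survives in $\ell^p$, and we identify the symmetric norms for which it does.

\subsection{Overview of the results}

Let $G=(V,E)$ be a connected loopless graph. Orient its edges, so that $C^1(G,\R)=\R^E$. Let $d\colon\R^V\to\R^E$ be the coboundary map and $d^*$ its adjoint. The \emph{cut space} is $F_\R:=\mathrm{Im}(d)$ and the \emph{cut lattice} is $F_\Z:=F_\R\cap\Z^E$.

A \emph{symmetric norm} is a norm $N$ on the finitely supported real sequences that is invariant under permutations and changes of sign of the entries. We normalize it by $N(1,0,0,\dots)=1$. These are the norms that make sense on $C^1(G,\R)$ for all graphs at once, regardless of labels and orientations. Given weights $w\in\R_{>0}^E$, put
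\[
\|x\|:=N\bigl((w_ex_e)_{e\in E}\bigr)\qquad\text{for }x\in\R^E.
\]
Let $\Near(x)$ be the set of points of $F_\Z$ nearest to $x$ in this norm. The Voronoi cell of $\lambda\in F_\Z$ is
\[
\Vor_N(\lambda):=\{x\in F_\R\mid \lambda\in\Near(x)\}.
\]
Its \emph{faces} are its non-empty intersections with any number of other cells. The Euclidean norm with unit weights gives the \emph{standard tiling}, the one studied in~\cite{AE20}.

\begin{thmB}
Let $N$ be the $\ell^p$ norm, $1<p<\infty$, and let $(G,w)$ be a weighted graph. There is a homeomorphism of $F_\R$, commuting with translations by $F_\Z$, that maps the standard Voronoi cell of each $\lambda\in F_\Z$ onto $\Vor_N(\lambda)$.

In particular, the face poset of $\Vor_N(0)$ is the poset of coherent acyclic orientations of cut subgraphs of $G$, and each face is a closed topological ball of the same dimension as its Euclidean counterpart.
\end{thmB}

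The proof applies to the lattice of any regular matroid, hence to flow lattices, and to any sum of even strictly convex functions of the coordinates in place of $\sum|w_ex_e|^p$.

To state the result for mixed tilings, let $\ell\in\R_{>0}^E$ be edge lengths, let $\Gamma$ be the resulting metric graph, and let $\m\in\R^E$ be a twisting. Put
\[
t(f):=\Bigl(\frac{d(f)_e+\m_e}{\ell_e}\Bigr)_{e\in E},\qquad A_{\ell,\m}:=\{t(f)\mid f\in\R^V\}.
\]
The tiles of~\cite{AE20} and their faces are the polytopes $d^*(\square^\m_f)$ in $H_{0,\R}:=d^*(\R^E)$, where $\square^\m_f$ is a cube recalled in Section~\ref{sec:lp}. They are not defined there as sets of points nearest to anything. We show that they are such sets, and that they have analogues for every $p$.

View points of $A_{\ell,\m}$ as functions on $\Gamma$ that are constant on each edge. Let $\Omega$ be the set of integer valued step functions on $\Gamma$ whose vector of mean values on the edges lies in $A_{\ell,\m}$. For $\m=0$, these are the slopes of tropical rational functions. Let $\omega_f\in\Omega$ be the function that, on each edge $e$, takes first the value $\lfloor t(f)_e\rfloor$ and then the value $\lceil t(f)_e\rceil$, with mean $t(f)_e$. Put
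\[
\Vor^p(f):=\bigl\{x\in A_{\ell,\m}\bigm| \|x-\omega_f\|_{L^p(\Gamma)}\le\|x-\omega\|_{L^p(\Gamma)}\text{ for all }\omega\in\Omega\bigr\}.
\]

\begin{thmC}
For $1<p<\infty$, there is a homeomorphism $H_{0,\R}\to A_{\ell,\m}$ that maps $d^*(\square^\m_f)$ onto $\Vor^p(f)$ for every $f\in\R^V$. For $p=2$ it is the inverse of the affine isomorphism $d^*\colon A_{\ell,\m}\to H_{0,\R}$.
\end{thmC}

We turn to other norms. The sets $\Near(x)$ of the standard tiling are called \emph{Delaunay sets}; they are described in Section~\ref{sec:cells}. Let $X$ be a translate of $F_\R$ in $\R^E$. We say that \emph{Theorem~A holds for $N$ on $X$} if the sets $\Near(x)$, $x\in X$, are exactly the Delaunay sets. The faces of the Voronoi cell in $X$ are then indexed by coherent acyclic orientations, by the same rule as in the Euclidean case. For the Euclidean norm, all translates give the same tiling.

Let $\phi\colon[0,1]\to[0,1]$ be an increasing convex homeomorphism, and set $\phi(s):=\infty$ for $s>1$. The \emph{Orlicz norm} with function $\phi$ is the symmetric norm with unit ball $\{a\mid\sum_i\phi(|a_i|)\le1\}$.

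\begin{thmD}
Let $N$ be a symmetric norm.
\begin{enumerate}
\item[(i)] Theorem~A holds for $N$ on all translates of $F_\R$, for all weighted graphs, if and only if $N$ is an Orlicz norm with a strictly convex function.
\item[(ii)] If Theorem~A holds for $N$ just on $F_\R$, for all weighted graphs, then $N$ is an Orlicz norm. Its function is strictly convex, except possibly when $N$ is equivalent to the $\ell^1$ norm.
\end{enumerate}
\end{thmD}

Knowing the poset does not tell us that the faces are balls. That is a more rigid condition, and it shows that the range of Theorem~B is optimal.

\begin{thmE}
For a symmetric norm $N$, the following are equivalent.
\begin{enumerate}
\item[(i)] $N$ is the $\ell^p$ norm for some $1<p<\infty$.
\item[(ii)] For each weighted graph, some homeomorphism of $F_\R$ maps the standard Voronoi cell of each $\lambda\in F_\Z$ onto $\Vor_N(\lambda)$.
\item[(iii)] For each weighted graph, Theorem~A holds for $N$ on $F_\R$ and each minimal face of $\Vor_N(0)$ is a single point.
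\end{enumerate}
\end{thmE}

We also show that regular lattices are the only ones whose nearest point sets do not depend on the weights (Proposition~\ref{prop:regular}), and that Theorem~D(ii) is false if only unit weights are tested (Example~\ref{ex:weights}). We do not classify the norms that work for unit weights alone.

Several ingredients come from elsewhere. The optimality criterion in Lemma~\ref{lem:min} is standard in separable convex optimization; see Minty~\cite{Min} and Karzanov--McCormick~\cite{KM}. It is applied to the Euclidean closest vector problem in~\cite{MPSV}. The Euclidean cell is described as a linear projection of a cube in~\cite[Theorem~3.14]{AE20} and~\cite{MPSV}, and the duality between zonotopal tilings and grids of hyperplanes goes back to de Bruijn~\cite{dB}. Our main tool is a nonlinear version of this projection, together with a section of it that does not depend on the norm. In the converse direction, the passage from an exchange property to an additive representation follows a classical pattern, found in Bohnenblust's characterization of $L^p$~\cite{Boh} and in Debreu's work on utility~\cite{Deb}. We carry it out with a theorem of Ling~\cite{Ling}. A different axiomatization of Orlicz functionals is given in~\cite{ABL}.

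\subsection{Content of the paper}
Section~\ref{sec:cells} describes the Delaunay sets. Section~\ref{sec:sep} proves a homeomorphism theorem for an arbitrary affine subspace of $\R^E$, from which Theorems~B and~C are deduced in Section~\ref{sec:lp}. Section~\ref{sec:orlicz} proves Theorem~A for Orlicz norms. The converse statements are the subject of Sections~\ref{sec:conv1} and~\ref{sec:conv2}.

\subsection{Convention}
Graphs are finite, connected and loopless, and may have parallel edges. Orthogonality in $\R^E$ refers to the standard scalar product. We write $N(a,b)$ for the norm of the concatenation of $a$ and $b$. A symmetric norm is non-decreasing in the absolute value of each entry, and $\|a\|_\infty\le N(a)\le\|a\|_1$.

A subspace $L\subseteq\R^E$ is \emph{regular} if it is the kernel of a totally unimodular matrix. Equivalently, by a theorem of Tutte, each non-zero vector of $L$ of minimal support is a multiple of a vector with entries $0,\pm1$; see~\cite[Section~2]{MPSV}. Cut spaces and flow spaces are regular. The notation $\Near(x)$ is used for any lattice in $\R^E$. Since lattices are discrete, $\Near(y)\subseteq\Near(x)$ for all $y$ close enough to $x$.

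\section{Cells and Delaunay sets}\label{sec:cells}

\subsection{Setting}
For $t\in\R^E$, let $Q_t:=\prod_e[\lfloor t_e\rfloor,\lceil t_e\rceil]$ be the smallest face of the unit grid that contains $t$. Let $A\subseteq\R^E$ be an affine subspace with direction $L$. The \emph{cells} of $A$ are the polytopes
\[
C_t:=A\cap Q_t,\qquad t\in A.
\]
They form a polyhedral subdivision of $A$, and $t$ lies in the relative interior of $C_t$. Every non-empty intersection of $A$ with a face of the grid is a cell.

Suppose that $A=L$ is regular, and put $\Lambda:=L\cap\Z^E$. By the Hoffman--Kruskal theorem~\cite{HK}, a polytope cut out in the kernel of a totally unimodular matrix by integer bounds on the coordinates has integer vertices. So $C_t$ is the convex hull of $S_t:=\Lambda\cap Q_t$. We take the sets $S_t$, $t\in L$, as the definition of the \emph{Delaunay sets}. We will see in Section~\ref{sec:lp} that they are the Euclidean sets of nearest points.

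\subsection{Orientations}\label{sec:orient}
The Delaunay sets containing $0$ are the $S_t$ with $\|t\|_\infty<1$. Such a set depends only on the sign vector of $t$, and determines it, because $t\in\conv S_t$. For $L=F_\R$, these sign vectors are the coherent acyclic orientations $D$ of cut subgraphs~\cite[Proposition~3.21]{AE20}. Indeed, $D$ keeps the edges joining different level sets of a function on $V$ and directs them upwards. We write $S_D$ for the corresponding Delaunay set. Then $S_{D'}\subseteq S_D$ if and only if each oriented edge of $D'$ is in $D$.

Assume that Theorem~A holds for $N$ on $X$, and put
\[
\mathfrak f_D:=\{x\in X\mid S_D\subseteq\Near(x)\}.
\]
A non-empty intersection of Delaunay sets is a Delaunay set, so each face of the Voronoi cell of $0$ is some $\mathfrak f_D$. Each Delaunay set occurs as a set $\Near(x)$, so $\mathfrak f_D\subseteq\mathfrak f_{D'}$ if and only if $S_{D'}\subseteq S_D$. Thus $D\mapsto\mathfrak f_D$ is an isomorphism from the poset of orientations of~\cite{AE20} to the face poset.

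\subsection{Separable convex functions}
For each $e$, let $h_e\colon\Z\to\R$ be a sequence with strictly increasing differences $h_e(k+1)-h_e(k)$. Extend it to $\R$ by linear interpolation, and put $h(t):=\sum_eh_e(t_e)$. We denote subdifferentials by $\partial$.

\begin{lemma}\label{lem:min}
A point $t\in A$ minimizes $h$ on $A$ if and only if there is $j\in L^\perp$ with $j_e\in\partial h_e(t_e)$ for all $e$. In this case the set of minimizers is
\[
\{t'\in A\mid j_e\in\partial h_e(t'_e)\text{ for all }e\},
\]
and this set is a cell.
\end{lemma}

\begin{proof}
The first assertion is the optimality condition for a finite convex function on an affine subspace~\cite[Theorem~27.4]{Roc}. The function $h-\langle j,\cdot\rangle$ differs from $h$ by a constant on $A$. Its set of minimizers on all of $\R^E$ is the product of the sets $\{s\mid j_e\in\partial h_e(s)\}$, and this product meets $A$. Each factor is an integer or an interval between consecutive integers, so the product is a face of the grid.
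\end{proof}

\section{Tilings I: separable energies}\label{sec:sep}

\subsection{Setting}
Let $A\subseteq\R^E$ be any affine subspace, $L$ its direction, and $X$ any translate of $L$. No rationality is assumed. An \emph{energy} is a family $\phi=(\phi_e)_{e\in E}$ of even, strictly convex functions $\R\to\R$.

\begin{defi}
For $x\in X$, let $\mathcal E(x,\cdot)$ be the function $h$ of Lemma~\ref{lem:min} for the sequences $h_e(k):=\phi_e(x_e-k)$. Let $\Del_\phi(x)$ be its set of minimizers on $A$. For $t\in A$, put
\[
\Vor_\phi(t):=\{x\in X\mid t\in\Del_\phi(x)\}.
\]
\end{defi}

The function $\mathcal E(x,\cdot)$ tends to infinity at infinity, so $\Del_\phi(x)$ is a cell. Our goal in this section is the following.

\begin{thm}\label{thm:main}
For any two energies $\phi$ and $\psi$, there is a homeomorphism of $X$ that maps $\Vor_\psi(t)$ onto $\Vor_\phi(t)$ for every $t\in A$. It commutes with translations by $L\cap\Z^E$.
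\end{thm}

\subsection{The nonlinear projection map}
Put
\[
g_e(s):=\phi_e(s+\tfrac12)-\phi_e(s-\tfrac12),\qquad g(y):=(g_e(y_e))_{e\in E}.
\]
Each $g_e$ is continuous, odd and strictly increasing.

\begin{lemma}\label{lem:proj}
For each $z\in\R^E$ there is a unique $x\in X$ with $g(x-z)\in L^\perp$. The map $\pi_\phi\colon z\mapsto x$ is continuous, and $\pi_\phi(z+v)=\pi_\phi(z)+v$ for $v\in L$.
\end{lemma}

\begin{proof}
The function $\mathcal G(y):=\sum_e\int_0^{y_e}g_e$ is strictly convex, tends to infinity at infinity, and has gradient $g$. The condition says that $x$ is the minimizer of $\mathcal G(\cdot-z)$ on $X$, which exists and is unique. If $z_n\to z$, the points $\pi_\phi(z_n)$ stay bounded, since $\mathcal G(\pi_\phi(z_n)-z_n)\le\mathcal G(x_0-z_n)$ for a fixed $x_0\in X$. Each of their limit points satisfies the condition for $z$, which gives continuity. The last assertion follows from uniqueness.
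\end{proof}

For $s\in\R$, let $I(s):=[s-\frac12,s+\frac12]$ if $s\in\Z$, and $I(s):=\{\lfloor s\rfloor+\frac12\}$ otherwise. Define the cube $\square_t:=\prod_eI(t_e)$, and let $\dl_t$ be its center.

\begin{prop}\label{prop:cube}
For each $t\in A$ we have $\Vor_\phi(t)=\pi_\phi(\square_t)$ and $\Del_\phi(\pi_\phi(\dl_t))=C_t$.
\end{prop}

\begin{proof}
The slope of $h_e$ on $[k,k+1]$ is $-g_e(x_e-k-\frac12)$. Hence
\[
\partial h_e(s)=\{-g_e(x_e-z)\mid z\in I(s)\}\qquad\text{for all }s\in\R.
\]
By Lemma~\ref{lem:min}, $t\in\Del_\phi(x)$ if and only if $g(x-z)\in L^\perp$ for some $z\in\square_t$. This is the first equality. The same lemma then gives $\Del_\phi(x)=\{t'\in A\mid z\in\square_{t'}\}$. For $z=\dl_t$, the last condition means $t'\in Q_t$.
\end{proof}

\subsection{A section common to all energies}
Let $\cl(s):=\max(-\frac12,\min(\frac12,s))$. For $t\in A$ and $u\in L$, define $\sigma(t,u)\in\square_t$ by
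\[
\sigma(t,u)_e:=\begin{cases}t_e+\cl(u_e)&\text{if }t_e\in\Z,\\ \lfloor t_e\rfloor+\frac12&\text{otherwise.}\end{cases}
\]
Put $\Sigma_t:=\{\sigma(t,u)\mid u\in L\}$ and $\Sigma:=\bigcup_{t\in A}\Sigma_t$. These sets do not involve $\phi$.

\begin{lemma}\label{lem:inj}
The map $\pi_\phi$ is injective on $\Sigma$.
\end{lemma}

\begin{proof}
Let $z=\sigma(t,u)$ and $z'=\sigma(t',u')$. If $t_e<t'_e$, then $\max I(t_e)\le\min I(t'_e)$. Thus $z_e>z'_e$ forces either $t_e>t'_e$, or $t_e=t'_e$ and $u_e>u'_e$. The same holds with the two points exchanged. So, for small $\varepsilon>0$, the vector
\[
v:=t-t'+\varepsilon(u-u')\in L
\]
satisfies $v_e(z_e-z'_e)>0$ whenever $z_e\ne z'_e$.

Suppose that $\pi_\phi(z)=\pi_\phi(z')=x$. Then $j:=g(x-z')-g(x-z)$ lies in $L^\perp$ and has the same sign vector as $z-z'$. From $\langle j,v\rangle=0$ we get $z=z'$.
\end{proof}

\begin{lemma}\label{lem:surj}
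For each $t\in A$ we have $\pi_\phi(\Sigma_t)=\pi_\phi(\square_t)$.
\end{lemma}

\begin{proof}
Let $z\in\square_t$ and $x:=\pi_\phi(z)$. For each $e$ with $t_e\in\Z$, choose a function $\theta_e$ on $\R$ with derivative
\[
\theta_e'(s)=g_e(x_e-z_e)-g_e\bigl(x_e-t_e-\cl(s)\bigr).
\]
This derivative is non-decreasing and vanishes at $s=z_e-t_e$. So $\theta_e$ is convex and bounded below. It is affine on $(-\infty,-\frac12]$ and on $[\frac12,\infty)$. Put $\Theta(u):=\sum_{t_e\in\Z}\theta_e(u_e)$.

We claim that $\Theta$ attains its infimum on $L$. The conditions $u_e\le-\frac12$, $|u_e|\le\frac12$, $u_e\ge\frac12$ divide $L$ into finitely many polyhedra. On each of them, say $P$, we have $\Theta(u)=\sum_{e\in J}\theta_e(u_e)+a(u)$, where $a$ is affine and $|u_e|\le\frac12$ for $e\in J$. The image of $P$ under $u\mapsto(u|_J,a(u))$ is a polyhedron, hence closed, in $[-\frac12,\frac12]^J\times\R$. Its last coordinate is bounded below, because $\Theta$ is. The function induced by $\Theta$ on this image therefore has compact sublevel sets, and the claim follows.

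At a minimizer $u$, the gradient $g(x-z)-g(x-\sigma(t,u))$ of $\Theta$ lies in $L^\perp$. Hence $g(x-\sigma(t,u))\in L^\perp$, that is, $x=\pi_\phi(\sigma(t,u))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\Vor_\phi(t)$ cover $X$. By Proposition~\ref{prop:cube} and the two lemmas, $\pi_\phi$ restricts to a continuous bijection $\Sigma\to X$ that maps $\Sigma_t$ onto $\Vor_\phi(t)$.

Each $\Sigma_t$ is a finite union of polytopes in $\square_t$, and depends only on $\dl_t\in(\frac12\Z)^E$. So $\Sigma$ is a locally finite union of compact sets, and is closed. The continuous map $z\mapsto\pi_\phi(z)-z$ is $L$-periodic, hence bounded on $A+[-\frac12,\frac12]^E$, which contains $\Sigma$. Thus $\pi_\phi|_\Sigma$ is proper, and so is a homeomorphism.

The required map is $\pi_\phi\circ(\pi_\psi|_\Sigma)^{-1}$. It commutes with translations by $L\cap\Z^E$ because these preserve $\Sigma$.
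\end{proof}

\section{Tilings II: \texorpdfstring{$\ell^p$}{lp} norms, edge lengths and twisting}\label{sec:lp}

We now specialize Theorem~\ref{thm:main} in two ways.

\begin{proof}[Proof of Theorem~B]
Let $A=X=L$ be any regular subspace, $\Lambda:=L\cap\Z^E$, and $\phi_e(s):=|w_es|^p$. For $\lambda\in\Lambda$ we have $\mathcal E(x,\lambda)=\|x-\lambda\|^p$. The cell $\Del_\phi(x)$ has its vertices in $\Lambda$, so the minima of $\mathcal E(x,\cdot)$ on $L$ and on $\Lambda$ agree, and
\[
\Near(x)=\Lambda\cap\Del_\phi(x).
\]
Thus $\Vor_\phi(\lambda)$ is the Voronoi cell of $\lambda$. By Proposition~\ref{prop:cube}, the sets $\Near(x)$ are exactly the Delaunay sets. The same applies to $\psi_e(s):=s^2$, which gives the standard tiling, and Theorem~\ref{thm:main} provides the homeomorphism.

The face poset was identified in Subsection~\ref{sec:orient}. The face of points $x$ with $S_t\subseteq\Near(x)$ is $\Vor_\phi(t)$. It is homeomorphic to $\pi_\psi(\square_t)$, which is a polytope because $\pi_\psi$ is the orthogonal projection.
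\end{proof}

\begin{proof}[Proof of Theorem~C]
Take $A=X=A_{\ell,\m}$ and $\phi_e(s):=\ell_e|s|^p$. By the definition in~\cite[Section~5]{AE20}, the cube $\square^\m_f$ is our $\square_{t(f)}$.

Let $\omega\in\Omega$ have vector of mean values $t\in A$. The integral of $|x_e-\omega|^p$ over $e$ is the mean value of $h_e(\omega)$ on $e$. By Jensen's inequality,
\[
\|x-\omega\|^p_{L^p(\Gamma)}\ge\mathcal E(x,t),
\]
and equality holds for $\omega=\omega_f$ when $t=t(f)$. Hence $\Vor^p(f)=\Vor_\phi(t(f))$.

For $p=2$ we have $g_e(s)=2\ell_es$. Moreover, $L^\perp$ consists of the vectors $(\ell_ey_e)_e$ with $d^*(y)=0$. So Lemma~\ref{lem:proj} says that $\pi_\phi(z)$ is the unique point of $A$ with the same image as $z$ under $d^*$. It follows that $d^*\colon A\to H_{0,\R}$ is bijective and, by Proposition~\ref{prop:cube}, maps $\Vor^2(f)$ onto $d^*(\square^\m_f)$. For other values of $p$, compose its inverse with the homeomorphism of Theorem~\ref{thm:main}.
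\end{proof}

The top dimensional tiles correspond to the vertices of the subdivision of $A_{\ell,\m}$, that is, to the $f$ for which the edges with $t(f)_e\in\Z$ form a connected spanning subgraph. If $\ell$ and $\m$ are integral, such an $f$ is integral up to a constant. So these are precisely the tiles of~\cite[Theorem~5.9]{AE20}.

\section{Tilings III: Orlicz norms}\label{sec:orlicz}

For an Orlicz norm with function $\phi$, put $\Phi(a):=\sum_i\phi(|a_i|)$. Since $\phi$ is continuous and strictly increasing on $[0,1]$,
\begin{equation}\label{eq:mod}
N(a)-1\ \text{ and }\ \Phi(a)-1\ \text{ have the same sign.}
\end{equation}
The norm is no longer a function of a single energy, and the next lemma replaces the projection map.

\begin{lemma}\label{lem:cover}
Let $\Lambda\subset\R^E$ be a lattice with span $L$, let $X$ be a translate of $L$, and fix any norm. Each point of $L$ lies in the relative interior of $\conv\Near(x)$ for some $x\in X$.
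\end{lemma}

\begin{proof}
For $x\in X$, choose $0<\varepsilon_x\le1$ such that $\Near(y)\subseteq\Near(x)$ whenever $\|y-x\|<2\varepsilon_x$. Take a locally finite partition of unity $(a_i)$ on $X$, with $a_i$ supported in the open ball of radius $\varepsilon_{x_i}$ around a point $x_i$. Let $b_i$ be the barycenter of $\Near(x_i)$, and put $b(y):=\sum_ia_i(y)b_i$.

Given $y$, choose among the indices with $a_i(y)>0$ one with $\varepsilon_{x_i}$ largest. For any other such index $k$ we have $\|x_k-x_i\|<2\varepsilon_{x_i}$, so $\Near(x_k)\subseteq\Near(x_i)$. Hence $b(y)$ is in the relative interior of $\conv\Near(x_i)$. Finally, $b\colon X\to L$ is continuous and $b(y)-y$ is bounded, so $b$ is surjective by Brouwer's fixed point theorem.
\end{proof}

\begin{thm}\label{thm:orlicz}
Let $N$ be an Orlicz norm with a strictly convex function. Let $L$ be regular, $\Lambda:=L\cap\Z^E$, and let $X$ be a translate of $L$. For any weights, the sets $\Near(x)$, $x\in X$, are exactly the Delaunay sets.
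\end{thm}

\begin{proof}
Let $r$ be the distance from $x$ to $\Lambda$. If $r=0$, then $\Near(x)=\{x\}$ is a Delaunay set. Otherwise, put $h_e(k):=\phi(w_e|x_e-k|/r)$ for the integers $k$ with $w_e|x_e-k|\le r$. These form a non-empty finite interval, on which the differences of $h_e$ increase strictly. Extend $h_e$ to $\Z$ by rapidly growing values larger than $1$, keeping this property.

By~\eqref{eq:mod}, we have $h(\lambda)\ge1$ for all $\lambda\in\Lambda$, with equality exactly on $\Near(x)$. The minimizers of $h$ on $L$ form a cell by Lemma~\ref{lem:min}, and its vertices lie in $\Lambda$. So $\Near(x)$ is a Delaunay set. Distinct cells have disjoint relative interiors, so all Delaunay sets occur, by Lemma~\ref{lem:cover}.
\end{proof}

The hypothesis on the lattice cannot be weakened. For the Euclidean norm, compare~\cite{ER}.

\begin{prop}\label{prop:regular}
Let $N$ be a symmetric norm and $\Lambda\subset\R^E$ a lattice with span $L$. Suppose that the family $\{\Near(x)\mid x\in L\}$ is independent of the weights. Then, after rescaling the coordinates, $L$ is regular and $\Lambda=L\cap\Z^E$.
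\end{prop}

\begin{proof}
Fix a coordinate $e$ that does not vanish on $L$. Let $\delta>0$ generate the group $\{\lambda_e\mid\lambda\in\Lambda\}$ if it is discrete, and put $\delta:=0$ if it is dense. Let $\varepsilon>0$. As $L/\Lambda$ is compact, there is $C$ such that each $x\in L$ admits $\lambda\in\Lambda$ with $|x_e-\lambda_e|\le\delta/2+\varepsilon$ and $\|x-\lambda\|_1\le C$. Give weight $W$ to $e$ and weight $1$ to the other coordinates. Then each $\mu\in\Near(x)$ satisfies $|x_e-\mu_e|\le\delta/2+\varepsilon+C/W$. Letting $W\to\infty$ and $\varepsilon\to0$, we see that each set $S$ of the family has width at most $\delta$ in the coordinate $e$.

The countably many polytopes $\conv S$ cover $L$ by Lemma~\ref{lem:cover}, so $\delta>0$. Rescale so that $\delta=1$, and do this for each $e$. Each $S$ now consists of vertices of a unit cube. If $t$ is in the relative interior of $\conv S$, then $S\subseteq Q_t$. Therefore $t\in\conv(\Lambda\cap Q_t)$ for all $t\in L$.

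Taking $t$ integral gives $\Lambda=L\cap\Z^E$. Taking $t\neq0$ of minimal support with $\|t\|_\infty<1$ gives a non-zero vector of $L$ with entries $0,\pm1$ and support inside that of $t$. This vector is proportional to $t$, so $L$ is regular.
\end{proof}

\section{Characterization of Orlicz norms}\label{sec:conv1}

In this section we complete the proof of Theorem~D. Assume that Theorem~A holds for the symmetric norm $N$ on $F_\R$, for all weighted graphs. We use this only through two properties of Delaunay sets, valid for $\Near(x)$ for each $x\in F_\R$.
\begin{enumerate}
\item[(P1)] Two points of $\Near(x)$ differ by at most $1$ in each coordinate.
\item[(P2)] If $G$ is obtained by gluing $G_1$ and $G_2$ at a vertex, then $\Near(x)$ is the product of a subset of the cut lattice of $G_1$ and a subset of that of $G_2$.
\end{enumerate}

\subsection{The exchange inequality}

\begin{lemma}\label{lem:strict}
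The norm $N$ is strictly increasing in the absolute value of each entry.
\end{lemma}

\begin{proof}
Suppose that $N(s,z)=N(s',z)$ with $0\le s<s'$. The even convex function $N(\cdot,z)$ is then constant on $[-s',s']$. Take a tree, so that $F_\Z=\Z^E$. Give one edge $e$ the weight $s'$ and the value $x_e=0$. For each non-zero $z_i$, take an edge with weight $4|z_i|$ on which $x$ has value $\frac14$. Then $0$ is a nearest point, and so are the two unit vectors $\pm\chi_e$. This contradicts (P1).
\end{proof}

Fix $k\ge1$ and $\gamma>0$. For $a,c\in\R^k$, put $M(a,c):=N(a,c,\gamma,\dots,\gamma)$, with $2k$ entries equal to $\gamma$.

\begin{lemma}\label{lem:square}
Let $a,a',c,c'\in\R^k_{>0}$. If $M(a,c)=M(a',c)=M(a,c')=1$, then $M(a',c')=1$.
\end{lemma}

\begin{proof}
Call $a$ and $a'$ \emph{$\eta$-close} if $|\log(a_i/a'_i)|\le\eta$ for all $i$. Fix $0<\delta<\min(\frac14,\frac\gamma4)$. Choose $\eta>0$ such that $\xi_i:=a_i/(a_i+a_i')$ is within $\delta/2$ of $\frac12$ whenever $a$ and $a'$ are $\eta$-close.

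\smallskip
\emph{Step 1: if $a,a'$ and $c,c'$ are $\eta$-close, then $M(a',c')\le1$.}
Choose $\theta$ within $\delta/2$ of $\frac12$ and different from all the $\xi_i$. Let $G_1$ consist of $k$ directed paths $e_i,e_i'$ of length two with the same two endpoints. Put
\[
x_{e_i}:=\xi_i,\qquad x_{e_i'}:=\theta-\xi_i,\qquad w_{e_i}:=a_i+a_i',\qquad w_{e_i'}:=\gamma/|\theta-\xi_i|.
\]
Build $G_2$ from $c,c'$ in the same way, and glue it to $G_1$ at a vertex. Then $x\in F_\R$ and $\|x\|=M(a,c)=1$.

A lattice point that is non-zero on some edge $e_i'$ is at distance at least $(1-\delta)\gamma/\delta>1$ from $x$. Any other lattice point takes a common value $n_1$ on the edges $e_i$ of $G_1$, and a common value $n_2$ on those of $G_2$. By Lemma~\ref{lem:strict}, it can be nearest only if $n_1,n_2\in\{0,1\}$. These four points are at distances $M(a,c)$, $M(a',c)$, $M(a,c')$ and $M(a',c')$ from $x$. If $M(a',c')>1$, exactly three of them are nearest, contrary to (P2).

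\smallskip
\emph{Step 2: if $a,a'$ and $c,c'$ are $\frac\eta2$-close, then $M(a',c')=1$.}
Otherwise $M(a',\tau c')=1$ for some $\tau>1$. Since $M(a',c)=1$, Lemma~\ref{lem:strict} gives $\tau c'_i\le c_i$ for some $i$. So $\log\tau\le\eta/2$, and $c,\tau c'$ are $\eta$-close. Step~1, with $a$ and $a'$ exchanged, yields $M(a,\tau c')\le1$. But $M(a,\tau c')>M(a,c')=1$.

\smallskip
\emph{Step 3: the general case.}
As $M(0,c)<1$, each ray of $\R^k_{>0}$ meets $\{b\mid M(b,c)=1\}$ in exactly one point, which depends continuously on the ray. So there is a sequence $a=a^0,\dots,a^n=a'$ in $\R^k_{>0}$, with consecutive terms $\frac\eta2$-close, such that $M(a^i,c)=1$ for all $i$. Likewise there is such a sequence $c=c^0,\dots,c^{n'}=c'$ with $M(a,c^j)=1$ for all $j$. Step~2 and induction on $i+j$ give $M(a^i,c^j)=1$ for all $i,j$.
\end{proof}

\begin{prop}\label{prop:exch}
For all finite sequences $a,a',c,c'$,
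\[
\min\bigl(N(a,c'),N(a',c)\bigr)\le\max\bigl(N(a,c),N(a',c')\bigr).
\]
\end{prop}

\begin{proof}
If not, rescale so that the two norms on the left are larger than $1$ and the two on the right are smaller than $1$. After adding zeros, changing signs and perturbing, we may assume that the four vectors lie in $\R^k_{>0}$. For small $\gamma$, the same strict inequalities hold for $M$.

Scale $c$ up until $M(a,c)=1$; we still have $M(a',c)>1$. Now $M(a,0)<1$ and $M(0,c)<1$. So we can scale $c'$ down until $M(a,c')=1$, and $a'$ down until $M(a',c)=1$. We still have $M(a',c')<1$, contradicting Lemma~\ref{lem:square}.
\end{proof}

\subsection{The additive representation}
We use the following theorem of Ling~\cite{Ling}; see also~\cite{KMP}. Let $\oplus$ be a continuous, associative, commutative, non-decreasing operation on $[0,1]$ with neutral element $0$, such that $s\oplus s\ne s$ for $0<s<1$. Then there is a continuous, strictly increasing $\phi\colon[0,1]\to[0,\infty]$ with $\phi(0)=0$ and
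\[
\phi(s\oplus t)=\min\bigl(\phi(s)+\phi(t),\phi(1)\bigr).
\]

\begin{prop}\label{prop:add}
There is an increasing homeomorphism $\phi$ of $[0,1]$ for which \eqref{eq:mod} holds.
\end{prop}

\begin{proof}
Put $U(a):=\{c\mid N(a,c)<1\}$. We first claim that
\begin{equation}\label{eq:U}
N(a,z)=N(b,z)=1\quad\Longrightarrow\quad U(a)=U(b).
\end{equation}
Suppose that $c\in U(a)\setminus U(b)$. Append a small positive entry to each of $a$ and $c$, obtaining $\tilde a$ and $\tilde c$. Then $N(\tilde a,\tilde c)<1$ and $N(b,z)=1$, whereas $N(\tilde a,z)>1$ and $N(b,\tilde c)>1$ by Lemma~\ref{lem:strict}. This contradicts Proposition~\ref{prop:exch}, and the claim follows by symmetry.

Define
\[
\rho(a):=\min\{s\ge0\mid N(a,s)\ge1\}\in[0,1],\qquad \nu(a):=\rho(\rho(a)).
\]
Both functions are determined by the set $U(a)$. By Lemma~\ref{lem:strict}, they are continuous on each $\R^k$, and $\nu(s)=s$ for $s\in[0,1]$. Also, $\nu$ is non-decreasing in each $|a_i|$. We have $U(a)=U(\nu(a))$. Indeed, if $N(a)<1$, this is~\eqref{eq:U} with $z=\rho(a)$. If $N(a)\ge1$, then $\nu(a)=1$ and both sets are empty. It follows that $U(a,b)=U(\nu(a),b)$, and so $\nu(a,b)=\nu(\nu(a),b)$.

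Hence $s\oplus t:=\nu(s,t)$ is a continuous, associative, commutative, non-decreasing operation with neutral element $0$, and $\nu(a)=|a_1|\oplus\dots\oplus|a_k|$ if $\|a\|_\infty\le1$. For $0<s<1$, Lemma~\ref{lem:strict} gives $\rho(s,s)<\rho(s)$. So $U(s\oplus s)\ne U(s)$, and $s\oplus s\neq s$.

Let $\phi$ be given by Ling's theorem. Since $N(1,1)>1$, we have $s\oplus s=1$ for some $s<1$. Thus $\phi(1)\le2\phi(s)<\infty$, and we may normalize $\phi(1)=1$. Now
\[
N(a)<1\iff\nu(a)<1\iff\Phi(a)<1.
\]
Applying this to $\tau a$ for all $\tau<1$ gives $N(a)\le1\iff\Phi(a)\le1$.
\end{proof}

\subsection{Convexity}
If $\phi(s)+\phi(t)\le1$, choose $z$ with $\Phi(s,t,z)=1$. The midpoint of $(s,t,z)$ and $(t,s,z)$ is in the unit ball, so $2\phi(\frac{s+t}2)\le\phi(s)+\phi(t)$. Thus $\phi$ is convex near $0$, and the limit
\[
\kappa:=\lim_{s\to0}\phi(s)/s\in[0,\infty)
\]
exists.

\begin{lemma}\label{lem:kappa}
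If $\kappa>0$, then $\phi$ is convex and $N$ is equivalent to the $\ell^1$ norm.
\end{lemma}

\begin{proof}
Let $s,t\in[0,1)$, and take $y,y'\ge0$ with $\phi(s)+\kappa y<1$ and $\phi(t)+\kappa y'<1$. Append $k$ entries $y/k$ to $s$, and $k$ entries $y'/k$ to $t$. For large $k$, both vectors are in the unit ball, and so is their midpoint. In the limit, $\phi(\frac{s+t}2)+\kappa\frac{y+y'}2\le1$. Letting $y$ and $y'$ tend to their upper bounds proves convexity. Then $\phi(s)\ge\kappa s$, whence $\kappa\|a\|_1\le N(a)\le\|a\|_1$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $x\in F_\R$ with $0\notin\Near(x)$. Then $\|x-\lambda\|<\|x\|$ for some $\lambda\in F_\Z$ with entries $0,\pm1$. The same holds for all $x\in\R^E$ if Theorem~A holds on all translates of $F_\R$.
\end{lemma}

\begin{proof}
Let $\tau_0<1$ be the largest $\tau\in[0,1]$ with $0\in\Near(\tau x)$. Take $\tau$ slightly larger than $\tau_0$, and $\lambda\in\Near(\tau x)\subseteq\Near(\tau_0x)$. By (P1), $\lambda$ has entries $0,\pm1$. Moreover, $\|x-\lambda\|\le(1-\tau)\|x\|+\|\tau x-\lambda\|<\|x\|$.
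\end{proof}

\begin{prop}\label{prop:strictconv}
If $\kappa=0$, or if Theorem~A holds on all translates of $F_\R$ for all weighted graphs, then $\phi$ is strictly convex.
\end{prop}

\begin{proof}
Otherwise there are $0<t-\delta<t+\delta<1$ with $2\phi(t)\ge\phi(t-\delta)+\phi(t+\delta)$. Define $v$ by $2\phi(v)=\phi(t+\delta)-\phi(t-\delta)$. Then
\begin{equation}\label{eq:v}
\phi(t)+\phi(v)\ge\phi(t+\delta).
\end{equation}

Assume first that $\kappa=0$, and put $\xi:=(t+\delta)/\delta$. Take a directed cycle with edges $e_1,\dots,e_{k+3}$, and put
\[
w:=(\delta,v,v,2,\dots,2),\qquad x:=(\xi,0,0,-\xi/k,\dots,-\xi/k).
\]
Choose $k$ so large that $\xi/k<\frac14$ and $\phi(t+\delta)+k\phi(2\xi/k)<1$. Attach a pendant edge on which $x$ has value $\frac14$, and choose its weight so that $\|x\|=1$.

Let $\lambda\in F_\Z$ have entries $0,\pm1$. We check that $\|x-\lambda\|\ge1$. This is clear if $\lambda_{e_i}\ne0$ for some $i\ge4$, so assume that these entries vanish. In passing from $x$ to $x-\lambda$, only the entry on $e_1$ can decrease in absolute value, and only if $\lambda_{e_1}=1$. In that case $\lambda_{e_2}$ or $\lambda_{e_3}$ is non-zero, and \eqref{eq:v} shows that $\Phi$ does not decrease.

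By Lemma~\ref{lem:descent}, $0\in\Near(x)$. By the choice of $v$, the lattice point $(2,-1,-1,0,\dots,0)$ is also at distance $1$ from $x$. This contradicts (P1).

Under the second hypothesis, $x$ need not lie in $F_\R$. The same argument then works with the edges $e_4,\dots,e_{k+3}$ contracted.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Part (ii) follows from Proposition~\ref{prop:add}, together with Lemma~\ref{lem:kappa} if $\kappa>0$ and Proposition~\ref{prop:strictconv} if $\kappa=0$. The two directions of (i) are Theorem~\ref{thm:orlicz} and Propositions~\ref{prop:add} and~\ref{prop:strictconv}.
\end{proof}

\begin{example}[The weights are needed]\label{ex:weights}
Let $N$ be the Orlicz norm with $\phi(s)=(s+s^2)/2$. Put
\[
N'(a):=\max\bigl(N(a),\,\|a\|_\infty+\tfrac18\|a\|_1\bigr),\qquad K:=\{a\mid 2\|a\|_\infty>\|a\|_1\}.
\]
Both norms are strictly increasing in each $|a_i|$. If $N(a)=1$ and $a\notin K$, then $\|a\|_1\le2$ and $2\|a\|_\infty+\|a\|_\infty^2\le2$, so $\|a\|_\infty<\frac34$. Hence $N'=N$ outside $K$.

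Take any graph with unit weights, and $x\in F_\R$. We claim that $\Near(x)$ is the same for both norms. This is clear if $x-\lambda\notin K$ for all the nearest points $\lambda$ of both norms. Suppose instead that $y:=x-\lambda\in K$ for one of them. The signed sum of $y$ along any cycle is zero, so the edge $e$ with $|y_e|$ largest is a bridge. Then $\chi_e\in F_\Z$, and minimality gives $|y_e|\le\frac12$. So $\lambda$ is nearest to $x$ in each coordinate separately. For both norms, $\Near(x)$ is the set of lattice points with this property. This proves the claim, and by Theorem~\ref{thm:orlicz}, Theorem~A holds for $N'$ on $F_\R$ for all unweighted graphs.

However, $N'$ is not a multiple of an Orlicz norm. For small $s>0$, both $(2s,0,z)$ and $(s,s,z)$ have $N'$-norm $1$ for a suitable $z$ close to $\frac89$. If the unit ball of $N'$ were of Orlicz type, $(2s,0,y)$ would have $N'$-norm $1$ whenever $(s,s,y)$ does, for any sequence $y$. This fails when $y$ consists of three equal entries, for then both vectors are outside $K$ and $\phi(2s)>2\phi(s)$.
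\end{example}

\section{Characterization of \texorpdfstring{$\ell^p$}{lp} norms}\label{sec:conv2}

It remains to prove Theorem~E. The implication (i)$\Rightarrow$(ii) is Theorem~B. The implication (ii)$\Rightarrow$(iii) holds because the homeomorphism preserves the sets $\Near(x)$, and the minimal faces of a polytope are points.

Assume (iii). Then each maximal Delaunay set equals $\Near(x)$ for only one $x\in F_\R$. By Section~\ref{sec:conv1}, $N$ is an Orlicz norm with a convex function $\phi$, and $\phi(s)\ge\kappa s$. Put $\theta:=1$ if $\kappa=0$, and $\theta:=\frac12$ if $\kappa>0$.

\begin{lemma}\label{lem:scale}
Let $u$ and $v$ be vectors with positive entries such that $\Phi(u)<\Phi(v)<\theta$. Then $\Phi(u/r)\le\Phi(v/r)$ for all $r>1$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(u/r)>\Phi(v/r)$. We construct a maximal Delaunay set with two centers.

Take a directed cycle of length $2n$, with $n\ge2$. Replace each of its first $n$ edges by a bundle of parallel edges whose weights are the entries of $u$. Do the same for the last $n$ edges, using $v$. An element of $F_\R$ is constant on each bundle. After an integer translation, we may identify $F_\R$ with the hyperplane $\{\xi\in\R^{2n}\mid\sum\xi_i=1\}$, and $F_\Z$ with its integer points. The unit vectors $\chi_1,\dots,\chi_{2n}$ form a maximal Delaunay set $S$.

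For $\frac1{2n}\le\alpha\le\frac12$, put $\beta:=\frac1n-\alpha$, so that $|\beta|\le\alpha$. Let $\xi(\alpha)$ have first $n$ coordinates $\alpha$ and last $n$ coordinates $\beta$. Let $P_u(\alpha)$ be its distance to each of $\chi_1,\dots,\chi_n$, and $P_v(\alpha)$ its distance to each of $\chi_{n+1},\dots,\chi_{2n}$.

Every lattice point $\lambda$ has a coordinate $\lambda_i\ge1$. All coordinates of $\xi(\alpha)$ are at most $\frac12$ in absolute value, so $\chi_i$ is at least as close to $\xi(\alpha)$ as $\lambda$ in each coordinate. Therefore $P_u(\alpha)=P_v(\alpha)$ implies that $\Near(\xi(\alpha))$ contains $S$, and so equals $S$. It suffices to show that $P_u-P_v$ has two zeros when $n$ is large.

For $s>0$, put $R_s:=n\Phi(\alpha u/s)+n\Phi(\beta v/s)$. By~\eqref{eq:mod}, whenever the terms below are finite, $P_u(\alpha)-s$ and $P_v(\alpha)-s$ have the signs of
\begin{align}
&R_s+\Phi\bigl((1-\alpha)u/s\bigr)-\Phi(\alpha u/s)-1,\label{eq:Pu}\\
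&R_s+\Phi\bigl((1-\beta)v/s\bigr)-\Phi(\beta v/s)-1,\label{eq:Pv}
\end{align}
respectively.

Take $\alpha=\frac1{2n}$ and $s=1$. As $n\to\infty$, the term $R_1$ tends to $\frac\kappa2(\|u\|_1+\|v\|_1)$. This limit is $0$ if $\kappa=0$, and is at most $\Phi(v)$ in any case. By the choice of $\theta$, the limit of~\eqref{eq:Pv} is negative. So $P_v(\frac1{2n})<1$ for large $n$. On the other hand, for fixed $\alpha>0$ we have $P_v(\alpha)\to\infty$ as $n\to\infty$, because $\phi$ is positive away from $0$.

Hence, for large $n$, there are $\alpha_1<\alpha_2<\frac12$ with
\[
P_v(\alpha_1)=1,\qquad P_v(\alpha_2)=r,\qquad\text{and}\qquad \alpha_2\to0\ \text{ as } n\to\infty.
\]
At $(\alpha,s)=(\alpha_1,1)$, the expression~\eqref{eq:Pv} vanishes, so \eqref{eq:Pu} tends to $\Phi(u)-\Phi(v)<0$. At $(\alpha,s)=(\alpha_2,r)$, it vanishes again, so \eqref{eq:Pu} tends to $\Phi(u/r)-\Phi(v/r)>0$. Thus, for large $n$,
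\[
P_u(\alpha_1)<P_v(\alpha_1)\qquad\text{and}\qquad P_u(\alpha_2)>P_v(\alpha_2).
\]
Finally, at $\alpha=\frac12$ we have $|1-\alpha|=|\alpha|$ and $|1-\beta|>|\beta|$, so $P_u(\frac12)<P_v(\frac12)$ by Lemma~\ref{lem:strict}. Hence $P_u-P_v$ vanishes in $(\alpha_1,\alpha_2)$ and in $(\alpha_2,\frac12)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~E, (iii)$\Rightarrow$(i)]
Fix $r>1$, and put $\psi(y):=\phi(\phi^{-1}(y)/r)$ for $0\le y<\theta$. Let $y,y'>0$ with $y+y'<\theta$. Apply Lemma~\ref{lem:scale} to compare $(\phi^{-1}(y),\phi^{-1}(y'))$ with the one-entry vectors $\phi^{-1}(y+y'\pm\varepsilon)$, and let $\varepsilon\to0$. We get $\psi(y+y')=\psi(y)+\psi(y')$. As $\psi$ is continuous, it is linear. In other words,
\[
\phi(s/r)=c(r)\,\phi(s)\qquad\text{for }0\le s<\phi^{-1}(\theta).
\]
The function $c$ is positive, continuous and multiplicative, so $c(r)=r^{-p}$ for some $p$. Hence $\phi$ is a constant multiple of $s^p$ on $[0,\phi^{-1}(\theta)]$.

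If $\kappa=0$, then $\theta=1$ and $p>1$, so $N$ is the $\ell^p$ norm, as required.

If $\kappa>0$, then $p=1$, and $\phi(s)=\kappa s$ near $0$. We rule this out. Take a directed cycle with nine edges and, for a small $\varepsilon>0$, put
\[
w:=\varepsilon\,(1,2,\dots,2),\qquad x:=(2,-\tfrac14,\dots,-\tfrac14).
\]
Attach a pendant edge on which $x$ has value $\frac14$, and choose its weight so that $\|x\|=1$. For every integer $k$, we have
\[
|2-k|-2\ge-k\qquad\text{and}\qquad 2\,|\tfrac14+k|-\tfrac12\ge-k.
\]
Now $\phi(s)\ge\kappa s$ everywhere, with equality near $0$. So passing from $x$ to $x-\lambda$, for $\lambda\in F_\Z$, changes $\Phi$ by at least $-\kappa\varepsilon\sum_{i=1}^9\lambda_i=0$. Thus $0\in\Near(x)$. For $\lambda=(2,-1,-1,0,\dots,0)$ the change is exactly zero, so this point is in $\Near(x)$ as well, contrary to (P1).
\end{proof}

\end{document}
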